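\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf AN OPTIMAL BOUND ON THE PERTURBATIVE\\[1mm]
CONTRIBUTION TO THE PION'S FORM FACTOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{center}{\bf Abstract}\end{center}
Transverse momenta and Sudakov corrections suppress the one-gluon exchange
contribution to the pion's form factor. Estimates of this suppression have
relied on particular wave functions. Here the contribution is bounded, at
finite momentum transfer, for every distribution amplitude and every transverse
profile that is non-negative and does not grow with the quark-antiquark
separation. For lowest order hard amplitudes it is proved that
$F_\pi^{pert}\le 4\pi\bar\alpha F_{\pi\gamma}
\max(Q^2F_{\pi\gamma},2\sqrt2f_\pi/3)$, where $F_{\pi\gamma}$ is the
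pion-photon transition form factor and $\bar\alpha$ the mean coupling. The bound
is optimal in this class. A stronger one holds if the transverse momentum is
also kept in the quark propagator. At $Q^2=2.45\,{\rm GeV}^2$ no such wave
function that respects the data on $F_{\pi\gamma}$ obtains more than about
$40\%$ of the measured $F_\pi$ from the region $\alpha_s\le0.7$.

\section{Two form factors in the hard scattering picture}

In the hard scattering picture (HSP) the pion's electromagnetic form factor and
the pion-photon transition form factor are governed by the same distribution
amplitude (DA) $\phi$, normalized to one \cite{LB}. To lowest order, with
$f_\pi=130.2\,{\rm MeV}$ and $\langle x^{-1}\rangle=\int_0^1dx\,\phi(x)/x$,
\begin{equation}\label{coll}
Q^2F_\pi^{HSP}=\frac{8\pi}{9}\,\alpha_sf_\pi^2\,\langle x^{-1}\rangle^2,
\qquad
Q^2F_{\pi\gamma}^{HSP}=\frac{\sqrt2}{3}\,f_\pi\,\langle x^{-1}\rangle .
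\end{equation}
The DA drops out of the Brodsky-Lepage relation
\begin{equation}\label{BL}
F_\pi^{HSP}=4\pi\alpha_s\,Q^2\,\bigl(F_{\pi\gamma}^{HSP}\bigr)^2 .
\end{equation}
Brodsky, Ji, Pang and Robertson \cite{BJPR} examined this relation at
next-to-leading order and found the data on $F_\pi$ about twice too large for
it. Their argument needs the collinear approximation. In the few GeV region
that approximation fails near the end points of the momentum fractions
\cite{ILS}, which is where a broad DA gains its strength.

The modified HSP retains the transverse momenta and includes Sudakov corrections
\cite{LS} as well as the transverse size of the wave function \cite{JK}. Kroll's
review \cite{K} concludes that the perturbative contribution is then
self-consistent from $Q\simeq2\,{\rm GeV}$ on, but strongly suppressed and
probably too small. The evidence consists of numerical results for Gaussian wave
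functions. Jakob, Kroll and Raulfs \cite{JKR} strengthened it by computing both
form factors from the same Gaussians. Later work has treated other couplings
\cite{SSK}, flat DAs with Gaussian and power-law profiles \cite{Rad},
next-to-leading order kernels \cite{LSWZ}, and higher twists with intrinsic
transverse momentum \cite{CC}. Each of these studies starts from an ansatz for
the wave function. The collinear amplitude is now known to two loops
\cite{NNLO}, but it does not describe the transverse momentum effects.

It thus remained open whether some other wave function could avoid the
suppression of $F_\pi$ and still describe $F_{\pi\gamma}$. The two form factors
are then no longer functions of one moment, and (\ref{BL}) is lost as an
equation. I will show that it survives as an optimal inequality, provided
$Q^2F_{\pi\gamma}$ is at least two thirds of its asymptotic value
$\sqrt2f_\pi$. Below that value the optimal bound is linear in $F_{\pi\gamma}$.
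To my knowledge no bound of this kind has been given before.

\section{The modified hard scattering formulae}

Let $b$ be the transverse separation of quark and antiquark. The valence wave
function is written as in \cite{K,JKR},
\begin{equation}
\hat\Psi_0(x,b)=\frac{f_\pi}{2\sqrt6}\,\phi(x)\,\hat\Sigma(x,b),
\qquad \hat\Sigma(x,0)=4\pi ,
\end{equation}
but no form is assumed for $\phi$ or $\hat\Sigma$. Each pion carries a Sudakov
factor \cite{LS,JKR}
\begin{equation}
E(x,b,t)=\min\left\{1,\;e^{-s(x,b,Q)-s(1-x,b,Q)}
\left[\frac{\ln(t/\Lambda_{QCD})}{\ln(1/b\Lambda_{QCD})}\right]^{4/\beta_0}
\right\},
\end{equation}
which is set to zero for $b\ge1/\Lambda_{QCD}$. The customary rule that
discards an enhancement is applied here to each pion separately. The form of
$s$ will not matter. I use only that $E$ tends to one for $b\to0$ and does not
decrease with the scale $t$. That scale is $t_x=\max(\sqrt xQ,1/b)$ in the
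transition form factor and $t=\max(\sqrt{xy}\,Q,1/b)$ in the electromagnetic
one.

It is convenient to combine all factors that belong to one pion into
\begin{equation}
\Phi(x,b)=\frac1{4\pi}\,\phi(x)\,\hat\Sigma(x,b)\,E(x,b,t_x),
\end{equation}
and to introduce the dimensionless integrals
\begin{align}
I_\gamma&=Q^2\int_0^1dx\int_0^\infty b\,db\;K_0(\sqrt x\,Qb)\,\Phi(x,b),
\label{Ig}\\
I_\pi&=Q^2\int_0^1dx\,dy\int_0^\infty b\,db\;K_0(\sqrt{xy}\,Qb)\,
\Phi(x,b)\,\Phi(y,b).\label{Ip}
\end{align}
The Bessel functions come from the quark propagator $1/(xQ^2+k_\perp^2)$ and
the gluon propagator $1/[xyQ^2+(\vec k_\perp+\vec l_\perp)^2]$. Eq.~(2.1) of
\cite{JKR} and eq.~(2.1) of \cite{K} now read
\begin{equation}\label{FF}
Q^2F_{\pi\gamma}=\frac{\sqrt2}{3}\,f_\pi I_\gamma,\qquad
Q^2F_\pi^{pert}=\frac{8\pi}{9}\,\bar\alpha\,f_\pi^2\,I_\pi .
\end{equation}
The mean coupling $\bar\alpha$ is the average of
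\begin{equation}\label{aeff}
\alpha_s(t)\,\frac{E(x,b,t)\,E(y,b,t)}{E(x,b,t_x)\,E(y,b,t_y)}
\;\le\;\alpha_s(t),
\end{equation}
with the integrand of (\ref{Ip}) as weight. The inequality in (\ref{aeff})
follows from $t\le t_x,t_y$. If $\Phi$ is replaced by $\phi$, eq.~(\ref{FF})
reduces to (\ref{coll}).

The only assumption on the wave function will be
\begin{equation}\label{M}
\Phi(x,b)\ \ge\ \Phi(x,b')\ \ge\ 0\qquad\text{for }b\le b' .
\end{equation}
It holds for any non-negative DA times a Gaussian of arbitrary $x$-dependent
width. It also holds for positive superpositions of Gaussians, among them the
power laws $[k_\perp^2+M^2(x)]^{-p}$ with $p>1$. Any damping factor that falls
with $b$ preserves it. Nothing is assumed about the end points, so
$\langle x^{-1}\rangle$ may be infinite. Neither the r.m.s.\ transverse momentum
nor the valence probability is prescribed. Violations of (\ref{M}), for instance
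by ripples in a particular Sudakov factor, are dealt with at the end of Sect.~3.

\section{A bound for arbitrary transverse profiles}

The main result is the following. {\it Let $\Phi$ obey (\ref{M}) and put
$n=\int_0^1dx\,\Phi(x,0)$. Then for every $Q>0$}
\begin{equation}\label{main}
I_\pi\ \le\ I_\gamma\,\max(2n,\,I_\gamma).
\end{equation}
For the pion $n=1$, and (\ref{FF}) turns this into
\begin{equation}\label{phys}
F_\pi^{pert}\ \le\ 4\pi\bar\alpha\,F_{\pi\gamma}\,
\max\Bigl(Q^2F_{\pi\gamma},\ \tfrac{2\sqrt2}{3}f_\pi\Bigr).
\end{equation}

The proof has four steps. It uses standard properties of the Bessel functions
\cite{AS}, namely $K_0'=-K_1$, $(zK_1)'=-zK_0$, $K_1>K_0>0$ and the behaviour
at small and large argument. Define for $z>0$
\begin{equation}
\begin{split}
G(z)&=\int_0^zu\,K_0(u)\,du=1-zK_1(z),\\
g(z)&=G(z)-\tfrac12z^2K_0(z)=\tfrac12\int_0^zu^2K_1(u)\,du ,
\end{split}
\end{equation}
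as well as $h=G/z^2$ and $\eta=g/G$. The function $G$ rises from 0 to 1, and
$0<\eta<1$.

\medskip\noindent
i) {\it Reduction to discs.} By monotone convergence it suffices to treat
functions $\Phi$ that vanish beyond some value of $b$. Because of (\ref{M}),
$d\nu=-dx\,d_R\Phi(x,R)$ is a positive measure of total mass $n$. It represents
$\Phi$ as a superposition of discs $b<R$; this is the layer cake representation
\cite{LL}. Carrying out the $b$ integrals one finds
\begin{equation}\label{discs}
I_\gamma=\int d\nu(x,R)\,A,\qquad
I_\pi=\int d\nu(x,R)\,d\nu(y,R')\,B,
\end{equation}
where
\begin{equation}\label{AB}
\begin{aligned}
A&=G(z)/x=Q^2R^2h(z),&\quad z&=\sqrt x\,QR,\\
B&=G(v)/xy,&\quad v&=\sqrt{xy}\,Q\min(R,R').
\end{aligned}
\end{equation}
Primed quantities $A'$, $z'$ will refer to $(y,R')$. The task is to bound $B$
by $A$ and $A'$.

\medskip\noindent
ii) {\it A doubling property of $G$.} I claim that
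\begin{equation}\label{doubling}
G(w)=G(z)^2\quad\Longrightarrow\quad h(w)\le2h(z).
\end{equation}
Let a dot denote the derivative with respect to $\ln z^2$, and put
$\rho=zK_1/(2K_0)$ and $\sigma=z^2/4$. From $\dot G=z^2K_0/2$ and
$\dot g=z^3K_1/4$ one obtains
\begin{equation}\label{ode}
\dot G=(1-\eta)G,\qquad \dot\eta=(1-\eta)(\rho-\eta),\qquad
\dot\rho=\rho^2-\sigma .
\end{equation}
The key point is that
\begin{equation}
\Delta=\rho-\eta-\eta^2
\end{equation}
is never negative. For $z\ge4$ it is positive, since $\rho>z/2$. For $z\to0$
put $L=2K_0(z)$. Then $G-g=\sigma L$, $g=\sigma[1+O(z^2L)]$ and
$zK_1=1+O(z^2L)$. Hence $\rho=1/L+O(z^2)$ and $\eta=1/(1+L)+O(z^2)$, so that
\begin{equation}
\Delta=\frac1{L(1+L)^2}+O(z^2)>0 .
\end{equation}
If $\Delta$ were negative somewhere, there would therefore be an interval
$0<z_1<z<z_2<\infty$ on which $\Delta<0$, with $\Delta=0$ at both ends. At a
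zero of $\Delta$ eq.~(\ref{ode}) gives
\begin{equation}
\dot\Delta=\eta^2(1+\eta)^2-\sigma-(1+2\eta)(1-\eta)\eta^2=\sigma\,(W-1),
\qquad W=\frac{\eta^3(1+3\eta)}{\sigma}.
\end{equation}
Since $\dot\Delta\le0$ at $z_1$ and $\dot\Delta\ge0$ at $z_2$, this requires
$W(z_1)\le1\le W(z_2)$. Inside the interval, however,
$\dot\eta=(1-\eta)(\eta^2+\Delta)<\eta^2(1-\eta)$, and so
\begin{equation}
\frac{\dot W}{W}=\dot\eta\Bigl[\frac3\eta+\frac3{1+3\eta}\Bigr]-1
<\eta(1-\eta)\Bigl[3+\frac{3\eta}{1+3\eta}\Bigr]-1<0 .
\end{equation}
The last step uses $\eta(1-\eta)\le1/4$. Thus $W(z_2)<W(z_1)$, a
contradiction.

We now know that $\dot\eta\ge\eta^2(1-\eta)$ for all $z$. The function
$\ln G+1/\eta-1$ has the derivative $1-\eta-\dot\eta/\eta^2\le0$ and vanishes at
infinity, so it is non-negative. In terms of $\ell=-\ln G>0$ this says
$\ell\le(1-\eta)/\eta$. Consequently
\begin{equation}
\frac{d\ln(h/\ell)}{d\ln z^2}=-\eta+\frac{1-\eta}{\ell}\ \ge\ 0 .
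\end{equation}
If $G(w)=G(z)^2$, then $w<z$ and $\ell(w)=2\ell(z)$. Since $h/\ell$ does not
decrease, (\ref{doubling}) follows.

\medskip\noindent
iii) {\it Separation of the two pions.} For $\kappa>0$ consider
\begin{equation}\label{Gam}
\Gamma(\kappa)=\max_{v\ge0}\Bigl[G(v)-\tfrac12\kappa v^2\Bigr].
\end{equation}
The maximum lies at the point $w$ where $K_0(w)=\kappa$. Therefore
\begin{equation}
\Gamma=g(w),\qquad \frac{d\Gamma}{d\kappa}=-\frac{w^2}2,\qquad
\frac{d^2\Gamma}{d\kappa^2}=\frac{w}{K_1(w)} .
\end{equation}
As $uK_1(u)$ decreases, $g(w)\ge w^3K_1(w)/4$. This is precisely the condition
$\Gamma\,d^2\Gamma/d\kappa^2\ge(d\Gamma/d\kappa)^2$ for $\ln\Gamma$ to be
convex. Together with (\ref{Gam}) it yields, for all $v,\kappa,\kappa'>0$,
\begin{equation}\label{tangent}
G(v)\ \le\ \tfrac12(\kappa+\kappa')\,v^2+\Gamma(\kappa+\kappa')
\ \le\ \tfrac12(\kappa+\kappa')\,v^2+\sqrt{\Gamma(2\kappa)\,\Gamma(2\kappa')} .
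\end{equation}
Given $z$, fix $w$ by $G(w)=G(z)^2$, and choose $\kappa=K_0(w)/2$ and
$p=\eta(w)$. The definitions and (\ref{doubling}) give
\begin{equation}
\Gamma(2\kappa)=g(w)=p\,G(z)^2,\qquad
\kappa=(1-p)\,h(w)\le2(1-p)\,h(z).
\end{equation}
Choose $\kappa'$ and $p'$ in the same way from $z'$. Insert these values into
(\ref{tangent}), take $v$ from (\ref{AB}) and divide by $xy$. Since $v^2/xy$
exceeds neither $Q^2R^2$ nor $Q^2R'^2$, the result is
\begin{equation}\label{pair}
B\ \le\ (1-p)A+(1-p')A'+\sqrt{pp'}\,AA' .
\end{equation}
Here $p\in(0,1)$ depends only on $(x,R)$, and $p'$ is the same function of
$(y,R')$.

\medskip\noindent
iv) {\it Integration.} We may assume $I_\gamma<\infty$. Put
$D=\int d\nu\,pA$, so that $0\le D\le I_\gamma$. Integrating (\ref{pair}) and
applying the Schwarz inequality gives
\begin{equation}
I_\pi\ \le\ 2n\,(I_\gamma-D)+\Bigl(\int d\nu\,\sqrt p\,A\Bigr)^2
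\ \le\ 2n\,(I_\gamma-D)+I_\gamma D .
\end{equation}
The right hand side is linear in $D$ and is largest at $D=0$ or $D=I_\gamma$.
This proves (\ref{main}).

\medskip
The bound is optimal. {\it For every $Q$ and every $a>0$ there is a sequence of
functions $\Phi$, obeying (\ref{M}), with $n=1$ and symmetric under
$x\leftrightarrow1-x$, for which $I_\gamma\to a$ and $I_\pi\to a\max(2,a)$.}
It suffices to take $\Phi=\phi(x)$ for $b<R$ and zero otherwise.

For $a>2$ let $\phi$ be constant on $[x_0,1-x_0]$ and zero elsewhere, with $x_0$
chosen such that $\langle x^{-1}\rangle=a$. By (\ref{discs}),
\begin{equation}\label{sat}
a\,G(\sqrt{x_0}\,QR)\le I_\gamma\le a,\qquad
a^2\,G(x_0QR)\le I_\pi\le a^2 ,
\end{equation}
and the claim follows for $R\to\infty$.

For $a\le2$ let $r=Q^2R^2$ be small. Since $K_0(u)=\ln(1/u)+O(1)$ uniformly for
$u\le1$,
\begin{equation}
I_\gamma=\frac r4\,\langle\ln(1/x)\rangle+O(r\ln r),\qquad
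I_\pi=\frac r2\,\langle\ln(1/x)\rangle+O(r\ln r).
\end{equation}
Choose a symmetric DA with $\langle\ln(1/x)\rangle=4a/r$ and let $r\to0$. This
family also shows that (\ref{BL}) is not an upper bound when $I_\gamma<2$.

Optimality refers to the class (\ref{M}). Further information, such as a
prescribed Sudakov factor, may lower the bound. The requirement that the valence
probability $P_{q\bar q}=(\pi f_\pi^2/6)\int dx\,d^2b\,\Phi^2$ be at most one
need not lower it much. The first example with $x_0=1/4$ has $P_{q\bar q}=1$ for
$R=\sqrt3/(\pi f_\pi)=4.2\,{\rm GeV}^{-1}$. According to (\ref{sat}) it attains
more than $74\%$ of the bound at $Q=2\,{\rm GeV}$ and more than $89\%$ at
$3\,{\rm GeV}$.

Some condition like (\ref{M}) is necessary. For a ring at large radius $R$ and a
DA concentrated near $x=1/2$, $I_\gamma$ falls like $e^{-QR/\sqrt2}$ but $I_\pi$
only like $e^{-QR/2}$. An arbitrary function $\Phi$ is nevertheless dominated by
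its envelope $\Phi^*(x,b)=\sup_{b'\ge b}|\Phi(x,b')|$, which obeys (\ref{M}).
Hence (\ref{main}) always bounds $|I_\pi|$ if $I_\gamma$ and $n$ are computed
from $\Phi^*$. In particular, ripples with $\Phi^*\le(1+\delta)\Phi$ cost at
most a factor $(1+\delta)^2$.

\section{Transverse momentum in the quark propagator}

Many applications, including \cite{JKR,LSWZ,CC}, also keep $k_\perp$ in the
quark propagator of the one-gluon exchange amplitude. That amplitude is then
multiplied by $xQ^2/(xQ^2+k_\perp^2)$. Accordingly $I_\pi$ is replaced by an
integral $\tilde I_\pi$ in which $\Phi(x,b)$, but not $\Phi(y,b)$, is smeared
into
\begin{equation}\label{smear}
\tilde\Phi(x,b)=\frac{xQ^2}{2\pi}\int d^2b'\,
K_0\bigl(\sqrt x\,Q\,|\vec b+\vec b'|\bigr)\,\Phi(x,b').
\end{equation}
The integrand stays non-negative. Another choice of the scale $t$, or a
threshold resummation factor, therefore changes only the mean coupling in
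(\ref{FF}).

Let $I_\gamma(\mu^2)$ denote (\ref{Ig}) with $Q$ replaced by $\mu$ at fixed
$\Phi$. {\it If (\ref{M}) holds and $n=1$, then}
\begin{equation}\label{second}
\tilde I_\pi\ \le\ I_\gamma(Q^2)\,I_\gamma(Q_*^2)\ \le\ I_\gamma(Q^2)^2,
\qquad Q_*^2=\frac{Q^2}{\max\bigl(1,I_\gamma(Q^2)\bigr)} .
\end{equation}
For this amplitude (\ref{BL}) is thus an upper bound without any threshold.

To prove (\ref{second}), write $I_\gamma(Q^2)=\int dx\,J(x)$, where $J$ is $Q^2$
times the $b$ integral in (\ref{Ig}). Both factors in the convolution
(\ref{smear}) are positive superpositions of discs, and two discs overlap most
when they are concentric. Hence
\begin{equation}
\tilde\Phi(x,b)\le\tilde\Phi(x,0)=x\,J(x).
\end{equation}
The remaining integrals over $y$ and $b$ give $I_\gamma(xQ^2)/x$, so that
\begin{equation}\label{J}
\tilde I_\pi\le\int_0^1dx\,J(x)\,I_\gamma(xQ^2).
\end{equation}
Because $dG/dz^2=K_0/2$ is positive and decreasing, (\ref{discs}) shows that
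$I_\gamma(\mu^2)$ is increasing and concave in $\mu^2$. Moreover
$\int dx\,xJ=\int d\nu\,G(z)\le1$. The mean value of $x$ with the normalized
weight $J/I_\gamma(Q^2)$ is therefore at most $Q_*^2/Q^2$. Jensen's inequality
applied to (\ref{J}) gives (\ref{second}).

If $\Phi$ does not grow with $Q$, the second factor in (\ref{second}) is at most
the value of $I_\gamma$ that describes the transition form factor at the lower
momentum transfer $Q_*$.

\section{The size of the perturbative contribution}

The right hand side of (\ref{phys}) increases with $F_{\pi\gamma}$. We may
therefore insert the measured transition form factor for any wave function that
does not overshoot it in (\ref{FF}).

Let $F_\pi^{hard}$ be the part of $F_\pi^{pert}$ that comes from the region
$\alpha_s(t)\le0.7$. The Li-Sterman criterion \cite{LS,K} calls a calculation
self-consistent if this part is at least one half of the total. By
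(\ref{aeff}), $F_\pi^{hard}$ obeys (\ref{phys}) with $\bar\alpha$ replaced by
0.7. A self-consistent $F_\pi^{pert}$ obeys it with 1.4. No freezing of the
coupling is needed for these two statements.

The CLEO data \cite{CLEO} are described by
$F_{\pi\gamma}=F_{\pi\gamma}(0)/(1+Q^2/M^2)$ with
$F_{\pi\gamma}(0)=0.274\,{\rm GeV}^{-1}$ and $M=776\pm22\,{\rm MeV}$. This gives
$I_\gamma\ge2$ for $Q^2\ge1.8\,{\rm GeV}^2$, so the quadratic branch of
(\ref{phys}) applies there. Table~1 lists the resulting bounds.

\begin{table}[h]
\begin{center}
\begin{tabular}{ccccc}
\hline
$Q^2$ & $Q^2F_{\pi\gamma}$ & $I_\gamma$ & $Q^2F_\pi^{hard}$
& self-consistent $Q^2F_\pi^{pert}$\\
\hline
2.45 & 0.132 & 2.16 & $\le0.154$ & $\le0.31$\\
4    & 0.143 & 2.34 & $\le0.181$ & $\le0.36$\\
8    & 0.153 & 2.50 & $\le0.207$ & $\le0.41$\\
\hline
\end{tabular}
\end{center}
\caption{\it Upper bounds for all wave functions that obey (\ref{M}) and do not
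overshoot $F_{\pi\gamma}$, in powers of GeV. The error of $M$ induces an
uncertainty of about $10\%$ in the last two columns.}
\end{table}

The JLab result \cite{JLab} at $Q^2=2.45\,{\rm GeV}^2$ is
$F_\pi=0.167\pm0.010^{+0.013}_{-0.007}$, or $Q^2F_\pi\simeq0.41\,{\rm GeV}^2$.
The hard region can supply at most $38\%$ of the central value. A
self-consistent calculation can supply at most about $75\%$, which falls short
by a little over two standard deviations. To reproduce the central value one
would need $\bar\alpha\ge1.85$.

On the lattice $Q^2F_\pi$ rises to a plateau beyond about $5\,{\rm GeV}^2$
\cite{Ding}. If it stays above $0.41\,{\rm GeV}^2$, the hard region supplies at
most about one half of it up to $8\,{\rm GeV}^2$. At the upper end of that range
the last column of Table~1 no longer excludes agreement.

The suppression relative to the collinear formula (\ref{coll}), at equal
coupling, is bounded as well. For $I_\gamma\ge2$,
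\begin{equation}
\frac{F_\pi^{pert}}{F_\pi^{HSP}}\ \le\
\Bigl(\frac{I_\gamma}{\langle x^{-1}\rangle}\Bigr)^2 .
\end{equation}
At $Q=2\,{\rm GeV}$ this is 0.61 for the asymptotic DA and 0.22 for the
Chernyak-Zhitnitsky DA, which has $\langle x^{-1}\rangle=5$. The lattice moments
quoted in \cite{Ding} give $\langle x^{-1}\rangle\simeq4.0$ and the bound 0.34.
These numbers hold for every admissible transverse profile. With the amplitude
of Sect.~4, and $\Phi$ not growing with $Q$, one has $Q_*^2=1.7\,{\rm GeV}^2$
for a wave function that fits the data, and the bounds drop by another $15\%$.

All of this concerns the lowest order amplitudes and the valence wave function
without orbital angular momentum. Higher orders, higher twists and the soft
overlap are not bounded here. Suppose higher orders multiply the two form
factors by $K_\pi$ and $K_\gamma\le1$. Then agreement with the central JLab value
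requires $K_\pi\bar\alpha/K_\gamma^2\ge1.85$, whatever the admissible wave
function. This does not conflict with the large positive two-loop correction
found in \cite{NNLO}. It shows that such additional contributions cannot be
traded for a change of the wave function.

\section{Summary}

In the modified HSP the transition form factor limits the one-gluon exchange
contribution to the pion's form factor at every momentum transfer. The bound
(\ref{phys}) holds for all DAs and all transverse profiles that obey the
monotonicity condition (\ref{M}), and it cannot be improved within that class.
Where the measured $Q^2F_{\pi\gamma}$ exceeds two thirds of its asymptotic value,
above about $1.8\,{\rm GeV}^2$, it coincides with the Brodsky-Lepage relation.
Keeping the transverse momentum in the quark propagator tightens it to
(\ref{second}). The suppression observed in \cite{K} for Gaussian models is
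therefore a property of the whole class. Within it, a self-consistent lowest
order calculation that respects $F_{\pi\gamma}$ stays below the measured central
value of $F_\pi$ at $2.45\,{\rm GeV}^2$.

\begin{thebibliography}{99}
\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. D22 (1980) 2157.
\bibitem{BJPR} S.J. Brodsky, C.-R. Ji, A. Pang and D.G. Robertson,
Phys. Rev. D57 (1998) 245, hep-ph/9705221.
\bibitem{ILS} N. Isgur and C.H. Llewellyn Smith, Nucl. Phys. B317 (1989) 526.
\bibitem{LS} J. Botts and G. Sterman, Nucl. Phys. B325 (1989) 62;
H.-n. Li and G. Sterman, Nucl. Phys. B381 (1992) 129.
\bibitem{JK} R. Jakob and P. Kroll, Phys. Lett. B315 (1993) 463;
B319 (1993) 545(E).
\bibitem{K} P. Kroll, {\it Large $p_\perp$ exclusive processes: recent
developments}, WU-B 93-35, hep-ph/9311208.
\bibitem{JKR} R. Jakob, P. Kroll and M. Raulfs, J. Phys. G22 (1996) 45,
hep-ph/9410304.
\bibitem{SSK} N.G. Stefanis, W. Schroers and H.-Ch. Kim,
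Eur. Phys. J. C18 (2000) 137, hep-ph/0005218.
\bibitem{Rad} A.V. Radyushkin, arXiv:1510.02517 and arXiv:1510.03388.
\bibitem{LSWZ} H.-n. Li, Y.-L. Shen, Y.-M. Wang and H. Zou,
Phys. Rev. D83 (2011) 054029.
\bibitem{CC} J. Chai and S. Cheng, arXiv:2501.08783;
S. Cheng, J. Chai and J.-X. Yu, arXiv:2610.06079.
\bibitem{NNLO} L.-B. Chen, W. Chen, F. Feng and Y. Jia, arXiv:2312.17228;
Y. Ji, B.-X. Shi, J. Wang, Y.-F. Wang, Y.-M. Wang and H.-X. Yu,
arXiv:2411.03658.
\bibitem{AS} M. Abramowitz and I.A. Stegun, {\it Handbook of Mathematical
Functions} (Dover, 1972), Chap.~9.
\bibitem{LL} E.H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, 2001),
Sect.~1.13.
\bibitem{CLEO} J. Gronberg et al. (CLEO), Phys. Rev. D57 (1998) 33,
hep-ex/9707031.
\bibitem{JLab} G.M. Huber et al., Phys. Rev. C78 (2008) 045203.
\bibitem{Ding} H.-T. Ding et al., arXiv:2404.04412.
\end{thebibliography}
\end{document}
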